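\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\newtheorem{remark}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\lecal}{\mathcal{LE}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jx}{\langle x\rangle}

\title{A Short Proof of Integrated Local Energy Decay for Stationary Damped Magnetic Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kofroth's local energy decay theorem for damped magnetic wave equations on stationary, asymptotically flat space-times. One multiplier identity yields both an exterior estimate and a radiation condition that is uniform in the frequency. A compactness argument then bounds the truncated resolvent at all frequencies. No escape function, Carleman estimate or two-point estimate is needed. We also restore a factor of two that is missing from the printed form of the damping hypothesis, and we show by example that the theorem fails without it.
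\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Setting}
Kofroth \cite[Theorem 1.14]{Kof23b} proved that a stationary damped wave operator with magnetic and scalar potentials satisfies integrated local energy decay if the damping meets every trapped ray, the damping dominates the imaginary part of the magnetic potential, and there is no spectral obstruction. The purpose of this paper is to give a simpler proof.

Let $g$ be a Lorentzian metric of signature $(-+++)$ on $\R_t\times\R^3_x$, and let
$$P=(D_\alpha+A_\alpha)g^{\alpha\beta}(D_\beta+A_\beta)+iaD_t+V,\qquad D_\alpha=-i\partial_\alpha .$$
All coefficients are smooth and independent of $t$, and $A,a,V$ may be complex. Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$. We write $r=|x|$, $\jx=(1+r^2)^{1/2}$, $\partial=(\partial_t,\nabla)$, $B_\rho=\{r<\rho\}$, and $\Ann_j=\{2^j\le\jx<2^{j+1}\}$ for $j\geq0$. Expanding the product gives
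\begin{equation}\label{expand}
P=-\partial_\alpha g^{\alpha\beta}\partial_\beta+b^\alpha\partial_\alpha+c,\qquad
b^\alpha=a\delta_0^\alpha-2ig^{\alpha\beta}A_\beta,\qquad
c=V+g^{\alpha\beta}A_\alpha A_\beta-i\partial_\alpha(g^{\alpha\beta}A_\beta).
\end{equation}

The following are standing assumptions.
\begin{itemize}
\item The slices $t=\mathrm{const}$ are uniformly space-like and $\partial_t$ is uniformly time-like. Thus $-g^{00}\gtrsim1$ and $g^{jk}\xi_j\xi_k\gtrsim|\xi|^2$.
\item $P$ is \emph{asymptotically flat}: with $m$ the Minkowski metric,
\begin{equation}\label{AF}
\sum_{j\ge0}\sup_{\Ann_j}\big(|g-m|+\jx|\nabla g|+\jx|b|+\jx^2|c|\big)<\infty .
\end{equation}
\item A radius $R_0$ is given such that $|g-m|+r|\nabla g|\le\mathbf c$ for $r>R_0$, where $\mathbf c$ is a small absolute constant, and such that $a\ge0$ for $r\le 2R_0$.
\end{itemize}
These follow from the standing assumptions of \cite{Kof23b}, which also control higher derivatives.

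The time frequency of a null bicharacteristic is constant and non-zero, so we may scale it to be $1$. With $\zeta=(1,\xi)$, define on $T^*\R^3$
$$p=g^{\alpha\beta}\zeta_\alpha\zeta_\beta,\qquad \Sigma=\{p=0\},\qquad
\sigma=\real b^\alpha\zeta_\alpha=\real a+2g^{\alpha\beta}\zeta_\alpha\imag A_\beta .$$
Then $i\sigma$ is the principal symbol of the skew-adjoint part of $P$ at time frequency $1$. Let $\Phi_s$ be the flow of $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$, and let $x_s(z)$ be the base point of $\Phi_s z$. Both $\xi$ and $\dot x$ are bounded on each level set of $p$, so the flow is complete.

\begin{definition}\label{geom def}
The \emph{geometric control condition} holds if every bounded orbit $\{\Phi_sz:s\in\R\}\subset\Sigma$ meets $\{a>0\}$. The operator $P$ is \emph{weakly $\varepsilon$-damping dominant} if $\sigma\ge\varepsilon a$ on $\Sigma\cap\{r\le2R_0\}$.
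\end{definition}

Remark \ref{factor two} compares the second condition with the formula printed in \cite{Kof23b}.

\subsection{Local Energy Spaces and Spectral Conditions}
On a time interval $[0,T]$ we use the norms
\begin{gather*}
\norm{u}_{LE}=\sup_j\norm{\jx^{-1/2}u}_{L^2([0,T]\times\Ann_j)},\qquad
\norm{f}_{LE^*}=\sum_j\norm{\jx^{1/2}f}_{L^2([0,T]\times\Ann_j)},\\
\norm{u}_{LE^1}=\norm{\partial u}_{LE}+\norm{\jx^{-1}u}_{LE},\qquad
\norm{u}_X=\norm{u}_{LE^1}+\norm{\partial u}_{L^\infty L^2}.
\end{gather*}
For functions of $x$ alone, $\lecal$ and $\lecal^*$ are defined in the same way without the time integral, and
$$\norm{v}_{\lecal^1_\omega}=\norm{\nabla v}_{\lecal}+\norm{\jx^{-1}v}_{\lecal}+|\omega|\norm{v}_{\lecal}.$$
The space $\dot H^1$ is the completion of $C_c^\infty(\R^3)$ under $\norm{\nabla v}_{L^2}$. Its elements obey Hardy's inequality $\norm{v/r}_{L^2}\le2\norm{\nabla v}_{L^2}$. The Cauchy problem for $P$ is well posed in $\dot H^1\times L^2$, has finite speed of propagation, and satisfies the usual energy inequality: for some $C_0\geq0$,
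\begin{equation}\label{energy}
\norm{\partial u(t)}_{L^2}\lesssim e^{C_0(t-s)}\norm{\partial u(s)}_{L^2}+\int_s^te^{C_0(t-t')}\norm{Pu(t')}_{L^2}\,dt',\qquad s\le t.
\end{equation}

Define $P_\omega$ by $P(e^{i\omega t}v(x))=e^{i\omega t}P_\omega v$, and let $\mathcal H=\{\imag\omega<0\}$. The next definition follows \cite{MST20,Kof23b}.

\begin{definition}
A \emph{negative eigenfunction} is a non-zero $v\in L^2$ with $P_\omega v=0$ for some $\omega\in\mathcal H$. A number $\omega\in\R\setminus\{0\}$ is an \emph{embedded resonance} if $P_\omega v=0$ for some non-zero $v\in\lecal^1_\omega$ with
\begin{equation}\label{sommerfeld}
\norm{\jx^{-1/2}(\partial_r+i\omega)v}_{L^2(\Ann_j)}\to0\qquad\text{as }j\to\infty .
\end{equation}
The \emph{zero non-resonance condition} is the bound $\norm{v}_{\dot H^1}\lesssim\norm{P_0v}_{\dot H^{-1}}$ for $v\in\dot H^1$.
\end{definition}

\subsection{Earlier Results}
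Local energy estimates originate with Morawetz \cite{Mor68}. Metcalfe and Tataru \cite{MT12} proved them for small asymptotically flat perturbations of the wave operator. For large, stationary, non-trapping perturbations, Metcalfe, Sterbenz and Tataru \cite{MST20} showed that negative eigenfunctions and real resonances are the only obstructions. Undamped trapping destroys the estimate \cite{Ral69,Sbi15}. Bouclet and Royer \cite{BR14} recovered decay on product space-times under the geometric control condition of Rauch and Taylor \cite{RT74}. Kofroth treated stationary Lorentzian metrics in \cite{Kof23a} and added the potentials in \cite{Kof23b}.

The high frequency argument of \cite{Kof23b} uses escape functions from \cite{Kof23a} on the semi-trapped, non-trapped and exterior parts of each light cone. It joins them with several large parameters, corrects the result on the elliptic set, and applies the sharp G\r{a}rding inequality. The other frequencies rest on the resolvent theory of \cite{MST20} and on the full theorem of \cite{Kof23a}, hence on Carleman estimates. Later, Kleinhenz and McNulty \cite{KM25} allowed time-dependent damping, and Arsenault and Tohaneanu \cite{AT26} allowed time-dependent metrics. Both papers take $A=V=0$, and both construct escape functions.

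The methods used here have a different history. Proving a high frequency bound by contradiction with defect measures is an idea of Lebeau \cite{Leb96} and Burq \cite{Bur02}, extended to long range potentials by Jecko \cite{Jec04}. The closest precedent for our Section \ref{high} is Royer \cite{Roy14}, who treats $-h^2\Delta+V_1-ihV_2$ with an absorption $V_2$ of variable sign. Our weight $r/(r+\rho)$ is that of \cite{Ste05,MS06}, and we use it with a null multiplier as Dafermos and Rodnianski do in \cite{DR10}. Radiation conditions were obtained from multipliers in \cite{IS72,PV08}. Compactness at bounded frequency is the classical limiting absorption argument \cite{Eid62,IS72}. The final step, by gluing and the Fourier transform, follows Smith and Sogge \cite{SS00} and Burq \cite{Bur03}.

\subsection{Statement of the Result}

\begin{Th}\label{main}
Let $P$ satisfy the standing assumptions and the geometric control condition, and let it be weakly $\varepsilon$-damping dominant for some $\varepsilon>0$. Assume that $P$ satisfies the zero non-resonance condition and has no negative eigenfunctions and no embedded resonances. Then
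\begin{equation}\label{LED}
\norm{u}_{LE^1[0,T]}+\norm{\partial u}_{L^\infty L^2[0,T]}\lesssim\norm{\partial u(0)}_{L^2}+\norm{Pu}_{LE^*+L^1L^2[0,T]}
\end{equation}
whenever $(u,\partial_tu)\in C([0,T];\dot H^1\times L^2)$, with a constant independent of $T$.
\end{Th}

The proof has three steps.
\begin{enumerate}
\item Section \ref{exterior}: integration by parts gives an exterior estimate and a radiation estimate, both uniform in $\omega\in\mathcal H$.
\item Sections \ref{sequence}--\ref{bounded}: we suppose that the local stationary estimate fails along a sequence and pass to a limit. At high frequency the limit is a measure, which the radiation estimate and the damping force to vanish. At bounded frequency the limit is one of the three excluded spectral objects.
\item Section \ref{final}: the Paley--Wiener theorem and a cutoff give \eqref{LED}.
\end{enumerate}
The main saving is that the elementary estimate \eqref{stat rad} serves twice. It gives the Sommerfeld condition at bounded frequency, and it replaces all microlocal analysis near infinity at high frequency. Beyond basic elliptic, hyperbolic and Fredholm theory, we use only the semiclassical calculus for compactly supported symbols, the existence of defect measures, and the Paley--Wiener theorem. The argument gives no explicit constant. We do not discuss the two-point estimate or the energy dichotomy of \cite{Kof23b}, which are separate results.

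\begin{remark}[A factor of two]\label{factor two}
In \cite[Definition 1.3]{Kof23b}, weak damping dominance is written in the normalization $g^{00}=-1$. If $\tau_+>0>\tau_-$ are the values of $\tau$ for which $(\tau,\xi)$ is null, the printed condition is
\begin{equation}\label{printed}
\frac{\tau_\pm}{\tau_\pm-\tau_\mp}\Big(a+g^{0\alpha}\imag A_\alpha+\frac{\xi_k}{\tau_\pm}g^{k\alpha}\imag A_\alpha\Big)\ge\varepsilon a,\qquad r\le2R_0,\quad\xi\ne0 .
\end{equation}
The prefactor is comparable to $1$, and $(x,\xi/\tau_\pm)$ ranges over $\Sigma$. Up to the value of $\varepsilon$, this is Definition \ref{geom def} with $\imag A$ in place of $2\imag A$. The proof in \cite{Kof23b} uses \eqref{printed} as a lower bound for the principal symbol of the skew-adjoint part of $P$. By \eqref{expand} that symbol contains $2\imag A$, so Definition \ref{geom def} is the condition which that proof requires. The two versions agree when $A$ is real. Both follow from the strong dominance condition of \cite{Kof23b}, that $|\imag A|\le\varepsilon' a$ for $r\le 2R_0$, when $\varepsilon'$ is small.

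The factor cannot be omitted. Take $g^{00}=-1$, $g^{0j}=0$ and $g^{jk}=n(r)\delta^{jk}$, where $n>0$ is smooth, equals $r^2$ near $r=1$, and equals $1$ outside $\frac12<r<2$. Take $R_0=3$ and $0\le a\in C_c^\infty(B_3)$ with $a=1$ on $B_2$, and set $A=(ia/2,0,0,0)$ and $V=-a^2/4$. Geometric control holds, and \eqref{printed} holds with $\varepsilon=1/4$. However, $P=\partial_t^2-\nabla\cdot n\nabla$ is undamped. It meets the spectral hypotheses by positivity, Rellich's uniqueness theorem and unique continuation. The great circles of the unit sphere are trapped rays, so Gaussian beams along them violate \eqref{LED}; see \cite{Sbi15}.
\end{remark}

\begin{remark}
The two conditions of Definition \ref{geom def} enter only through Lemma \ref{flow}(i). The theorem therefore holds with that conclusion as a hypothesis in their place. This allows $\sigma$ to change sign on trapped rays, as the absorption does in \cite{Roy14}.
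\end{remark}

\section{Exterior Estimates and Frequency Analyses}

Fix $\chi_1\in C_c^\infty(B_2)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $B_1$, and let $\chi_\rho(x)=\chi_1(x/\rho)$.

\subsection{The Exterior Estimates}\label{exterior}
For $R\ge2$ and $\Box=\partial_t^2-\Delta$, define
$$Q=\Box-\partial_\alpha\gamma^{\alpha\beta}\partial_\beta+\tilde b^\alpha\partial_\alpha+\tilde c,\qquad(\gamma,\tilde b,\tilde c)=(1-\chi_{R/2})\,(g-m,b,c).$$
Then $Q=P$ outside $B_R$ and $Q=\Box$ on $B_1$. We measure $Q-\Box$ by
$$\mathfrak e=|\gamma|+r|\nabla\gamma|+r|\tilde b|+r^2|\tilde c|,\qquad
\delta(\rho)=\sum_j\min(1,2^j/\rho)\sup_{\Ann_j}\mathfrak e\quad(\rho\ge1).$$
By \eqref{AF}, $\delta(1)\to0$ as $R\to\infty$. Fix $R$ so that $\delta(1)$ is below a sufficiently small absolute constant, and put
$$\chi=\chi_R,\qquad B=B_{2R},\qquad\kappa(\rho)=\delta(\rho)+\rho^{-1},\qquad L_\pm=\partial_t\pm(\partial_r+r^{-1}).$$
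By dominated convergence, $\kappa(\rho)\to0$ as $\rho\to\infty$.

The first estimate below is a case of the small perturbation theorem of \cite{MT12}. We prove it because the same computation gives the second.

\begin{Lemma}\label{ext lemma}
For $u\in H^2((0,T)\times\R^3)$, uniformly in $T$,
\begin{equation}\label{ext LED}
\norm{u}_X\lesssim\norm{\partial u(0)}_{L^2}+\norm{Qu}_{LE^*}.
\end{equation}
If in addition $Qu=0$ for $x\notin B$, then uniformly in $T$ and $\rho\ge1$,
\begin{equation}\label{ext rad}
\frac1\rho\int_0^T\!\!\int_{B_\rho}|L_+u|^2\,dx\,dt\lesssim\norm{\partial u(0)}_{L^2}^2+\kappa(\rho)\norm{Qu}_{L^2L^2}^2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\phi=r/(r+\rho)$ and $U=|\partial u|+\jx^{-1}|u|$. Write $\nabla_S$ and $\Delta_S$ for the gradient and Laplacian of the unit sphere, and $\nabla_\perp=r^{-1}\nabla_S$. We first derive \eqref{ineq0}--\eqref{ineq-}, with absolute constants. By density we may do so for smooth $u$ with compact support.

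\emph{The flat identity.} We have
$$r\Box u=(\partial_t\mp\partial_r)(rL_\pm u)-r^{-2}\Delta_S(ru),\qquad rL_\pm u=(\partial_t\pm\partial_r)(ru).$$
Multiply by $2\phi\,r\overline{L_\pm u}$, take real parts, and integrate by parts in $r$ and on the sphere. There is no boundary term at $r=0$, and we obtain
\begin{equation}\label{flat}
2\real\int\Box u\;\phi\overline{L_\pm u}\,dx
=\frac{d}{dt}\int\phi\big(|L_\pm u|^2+|\nabla_\perp u|^2\big)dx
\pm\int\Big(\phi'|L_\pm u|^2+\Big(\frac{2\phi}r-\phi'\Big)|\nabla_\perp u|^2\Big)dx .
\end{equation}
Here $2\phi/r-\phi'\ge\phi'>0$, and $\phi'\ge1/(4\rho)$ on $B_\rho$. The last integral, integrated in time, therefore controls
$$I_\pm(\rho)=\frac1\rho\int_0^T\!\!\int_{B_\rho}\big(|L_\pm u|^2+|\nabla_\perp u|^2\big)\,dx\,dt .$$
The integral under $d/dt$ is non-negative, and it is $O(\norm{\partial u(t)}_{L^2}^2)$ by Hardy's inequality.

\emph{The perturbation.} Write $M=\phi L_\pm$ as $Y^\alpha\partial_\alpha+y$. Its coefficients are real and satisfy $|Y|+r|\nabla Y|+r|y|+r^2|\nabla y|\lesssim\phi$. With
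$$J^\alpha=Y^\alpha\gamma^{\mu\nu}\partial_\mu u\,\overline{\partial_\nu u}-2\real\big(\gamma^{\alpha\beta}\partial_\beta u\,\overline{Mu}\big),$$
the product rule gives
$$-2\real\big(\partial_\alpha(\gamma^{\alpha\beta}\partial_\beta u)\overline{Mu}\big)
=\partial_\alpha J^\alpha+2\real\Big(\gamma^{\alpha\beta}\partial_\beta u\,\overline{\big((\partial_\alpha Y^\mu)\partial_\mu u+\partial_\alpha(yu)\big)}\Big)
-\partial_\mu(Y^\mu\gamma^{\alpha\beta})\,\partial_\alpha u\,\overline{\partial_\beta u}.$$
Since $\mathfrak e=0$ on $B_1$, it follows that
$$2\real\big((Q-\Box)u\,\overline{Mu}\big)=\partial_\alpha J^\alpha+O\big(\mathfrak e\phi\jx^{-1}U^2\big),\qquad|J|\lesssim\mathfrak e\phi U^2 .$$
Now $\sum_j\sup_{\Ann_j}\mathfrak e\phi\lesssim\delta(\rho)$. Hence the integral of this expression over $[0,t]\times\R^3$ is $O(\delta(\rho)\norm{u}_X^2)$ for every $t\le T$. The same computation applies to $M=\partial_t$, with $1$ in place of $\phi$ and $\delta(1)$ in place of $\delta(\rho)$.

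\emph{Conclusion.} Combine these bounds with the flat energy identity and with \eqref{flat}. Since $|\phi L_\pm u|\lesssim\frac{r+1}{r+\rho}U\le U$, we get
\begin{align}
\norm{\partial u}_{L^\infty L^2}^2&\lesssim\norm{\partial u(0)}_{L^2}^2+\iint|Qu|\,U\,dx\,dt+\delta(1)\norm{u}_X^2,\label{ineq0}\\
I_+(\rho)&\lesssim\norm{\partial u(0)}_{L^2}^2+\iint\frac{r+1}{r+\rho}\,|Qu|\,U\,dx\,dt+\delta(\rho)\norm{u}_X^2,\label{ineq+}\\
I_-(\rho)&\lesssim\norm{\partial u(T)}_{L^2}^2+\iint|Qu|\,U\,dx\,dt+\delta(\rho)\norm{u}_X^2.\label{ineq-}
\end{align}
We have $|L_+u|^2+|L_-u|^2=2|\partial_tu|^2+2r^{-2}|\partial_r(ru)|^2$. The one-dimensional Hardy inequality, applied to $ru$ on $(0,\rho)$, gives $\int_{B_\rho}r^{-2}|u|^2dx\le4\int_{B_\rho}r^{-2}|\partial_r(ru)|^2dx$. Thus $\norm{u}_{LE^1}^2\lesssim\sup_{\rho\ge1}(I_+(\rho)+I_-(\rho))$, and so
$$\norm{u}_X^2\lesssim\norm{\partial u(0)}_{L^2}^2+\norm{Qu}_{LE^*}\norm{u}_X+\delta(1)\norm{u}_X^2 .$$
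As $\delta(1)$ is small, this proves \eqref{ext LED}. If $Qu$ vanishes outside $B$, the double integral in \eqref{ineq+} is $O_R(\rho^{-1}\norm{Qu}_{L^2L^2}\norm{u}_X)$. Inserting \eqref{ext LED} into \eqref{ineq+} then gives \eqref{ext rad}.
\end{proof}

\begin{cor}\label{stat cor}
Uniformly in $\omega\in\mathcal H$ and $v\in H^2(\R^3)$,
\begin{equation}\label{stat LED}
\norm{v}_{\lecal^1_\omega}+|\imag\omega|^{1/2}|\omega|\norm{v}_{L^2}\lesssim\norm{Q_\omega v}_{\lecal^*}.
\end{equation}
If in addition $Q_\omega v=0$ outside $B$, then for all $\rho\ge1$,
\begin{equation}\label{stat rad}
\frac1\rho\int_{B_\rho}|(\partial_r+r^{-1}+i\omega)v|^2\,dx\lesssim\kappa(\rho)\norm{Q_\omega v}_{L^2}^2 .
\end{equation}
\end{cor}

\begin{proof}
Apply Lemma \ref{ext lemma} to $e^{i\omega t}v$ on $[-T,0]$ and let $T\to\infty$. The initial energy tends to zero. Then divide by the appropriate power of $\norm{e^{i\omega t}}_{L^2(-\infty,0)}=|2\imag\omega|^{-1/2}$.
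\end{proof}

\subsection{The Local Stationary Estimate}\label{sequence}
From now on we assume the hypotheses of Theorem \ref{main}. The rest of this section proves the following.

\begin{prop}\label{local}
Fix $\eta_0>0$. If $-\eta_0\le\imag\omega<0$, $u\in H^2(\R^3)$ and $P_\omega u=0$ outside $B$, then
$$\norm{u}_{H^1(B)}+|\omega|\norm{u}_{L^2(B)}\lesssim\norm{P_\omega u}_{L^2},$$
with a constant independent of $\omega$ and $u$.
\end{prop}

Suppose not. Then there are $\omega_n$ in this strip and $u_n\in H^2$ with
\begin{equation}\label{normal}
\norm{u_n}_{H^1(B)}+|\omega_n|\norm{u_n}_{L^2(B)}=1,\qquad f_n:=P_{\omega_n}u_n\to0\ \text{ in }L^2,\qquad f_n=0\ \text{ outside }B .
\end{equation}
The functions
\begin{equation}\label{Fn}
F_n:=Q_{\omega_n}\big((1-\chi)u_n\big)=(1-\chi)f_n-[P_{\omega_n},\chi]u_n
\end{equation}
vanish outside $B$ and are bounded in $L^2$. So Corollary \ref{stat cor} and \eqref{normal} give
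\begin{gather}
\norm{u_n}_{\lecal^1_{\omega_n}}+|\imag\omega_n|^{1/2}|\omega_n|\norm{u_n}_{L^2}\lesssim1,\label{seq LE}\\
\int_{2R<r<\rho}|(\partial_r+r^{-1}+i\omega_n)u_n|^2\,dx\lesssim\rho\,\kappa(\rho).\label{seq rad}
\end{gather}
By the equation and \eqref{seq LE}, $D_jg^{jk}D_ku_n=O(1+|\omega_n|)$ in $L^2_{\rm loc}$. Interior elliptic regularity then gives
\begin{equation}\label{seq H2}
\norm{u_n}_{H^2(B_\rho)}\lesssim_\rho1+|\omega_n| .
\end{equation}
After passing to a subsequence, either $|\real\omega_n|\to\infty$ or $\omega_n$ converges. We rule out each case in turn.

\subsection{High Frequency Analysis}\label{high}
We begin with the facts needed about the flow. With our signs, increasing $s$ moves along a ray toward the past. The set
$$\mathcal I=\{z\in\Sigma:\ r>R_0,\ H_pr^2>0\}$$
thus consists of incoming directions. Let $K=\mathcal I\setminus\Phi_1(\mathcal I)$.

\begin{Lemma}\label{flow}
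Let $z=(x,\xi)\in\Sigma$.
\begin{enumerate}
\item[(i)] If $x_s(z)$ is bounded for $s\ge0$, then $\int_0^s\sigma(\Phi_{s'}z)\,ds'\to+\infty$ as $s\to\infty$.
\item[(ii)] Otherwise, $\Phi_kz\in K$ for some integer $k$.
\item[(iii)] If $z\in\mathcal I$, then $\Phi_sz\in\mathcal I$ for all $s\geq0$, and
$$1+\xi\cdot x/r\ge\tfrac12,\qquad\int_0^\infty|\sigma(\Phi_sz)|\,ds\lesssim1\quad\text{uniformly in }z.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
On $\Sigma\cap\{r>R_0\}$ we have $|\xi|=1+O(\mathbf c)$, $\dot x=2\xi+O(\mathbf c)$ and $r|\ddot x|=O(\mathbf c)$. Hence, on this set,
\begin{equation}\label{convex}
H_pr^2=4x\cdot\xi+O(\mathbf cr),\qquad H_p^2r^2=8+O(\mathbf c)\ge2 .
\end{equation}
Let $z\in\mathcal I$. The first relation gives $1+\xi\cdot x/r\ge\frac12$. The second gives $\Phi_sz\in\mathcal I$ and $|x_s(z)|\ge s$ for $s\ge0$. The forward orbit therefore spends time at most $2^{j+1}$ over $\Ann_j$, and $\int_0^\infty|\sigma(\Phi_sz)|ds\lesssim\sum_j2^j\sup_{\Ann_j}|b|<\infty$. This proves (iii).

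An unbounded forward orbit enters $\mathcal I$. No orbit stays in $\mathcal I$ as $s\to-\infty$, because $H_pr^2$ would become negative by \eqref{convex}. So there is a least integer $k$ with $\Phi_kz\in\mathcal I$, which proves (ii).

In case (i), the set $\Lambda$ of limit points of $\Phi_sz$ as $s\to+\infty$ is non-empty, compact and invariant. At a maximum of $r$ on $\Lambda$ we have $H_p^2r^2\le0$, so $\Lambda\subset\{r\le R_0\}$. For large $s$ the orbit therefore lies in $\{r\le2R_0\}$, where $\sigma\ge\varepsilon a\ge0$. By geometric control, $a>0$ at some point of $\Lambda$. Thus $s\mapsto\sigma(\Phi_sz)$ is Lipschitz, is eventually non-negative, and does not tend to zero. Its integral diverges to $+\infty$.
\end{proof}

Now suppose that $|\real\omega_n|\to\infty$. Complex conjugation replaces $(u_n,\omega_n,b,c)$ by $(\bar u_n,-\bar\omega_n,\bar b,\bar c)$, and it preserves $p$, $\sigma$ and the bounds \eqref{normal}, \eqref{seq LE}--\eqref{seq H2}. Passing to a subsequence, we may therefore assume that
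$$\omega_n=h^{-1}-i\eta_n,\qquad h=h_n\to0^+,\qquad\eta_n\to\eta\ge0 .$$
Put $w_n=u_n/h$. By \eqref{seq LE} and \eqref{seq H2}, the sequences $w_n$, $h\nabla w_n$ and $h^2\nabla^2w_n$ are bounded in $L^2_{\rm loc}$.

\medskip\noindent\textbf{Step 1: a non-zero measure.}
For $q\in C_c^\infty(T^*\R^3)$, let $\Op(q)=\vartheta\,q^{\rm w}(x,hD)\,\vartheta$, where $q^{\rm w}$ is the Weyl quantization and $\vartheta\in C_c^\infty(\R^3)$ is real and equals $1$ near the projection of the support of $q$. A sequence that is bounded in $L^2_{\rm loc}$ has a subsequence with a defect measure. This is a non-negative Radon measure $\mu$ such that
$$\langle\Op(q)w_n,w_n\rangle\to\int q\,d\mu\qquad\text{for all }q\in C_c^\infty(T^*\R^3);$$
apply \cite[Theorem 5.2]{Zwo12} on an increasing sequence of balls.

If $\ell=\ell^0(x)+\ell^j(x)\xi_j$ has coefficients in $C_c^\infty(\R^3)$, then
\begin{equation}\label{no loss}
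\norm{\ell(x,hD)w_n}_{L^2}^2\to\int|\ell|^2\,d\mu .
\end{equation}
Indeed, $\norm{\chi_N(hD)\ell(x,hD)w_n}_{L^2}^2\to\int\chi_N(\xi)^2|\ell|^2d\mu$ for each $N$, while the bound on second derivatives gives $\norm{(1-\chi_N(hD))\ell(x,hD)w_n}_{L^2}\lesssim N^{-1}$ uniformly in $n$. By \eqref{normal}, $\norm{w_n}_{L^2(B)}+\norm{h\nabla w_n}_{L^2(B)}\gtrsim1$, so $\mu\ne0$. Also,
$$(\partial_r+r^{-1}+i\omega_n)u_n=i\Big(1+\frac xr\cdot hD\Big)w_n+O(h)w_n\qquad\text{for }r>2R.$$
Using \eqref{no loss} with cutoffs supported in $\{2R<r<\rho\}$, we deduce from \eqref{seq rad} that
$$\int_{2R<r<\rho}(1+\xi\cdot x/r)^2\,d\mu\lesssim\rho\,\kappa(\rho).$$
The compact set $\Sigma\cap\{r\le2R\}$ has finite measure. Hence, by Lemma \ref{flow}(iii),
\begin{equation}\label{little o}
\mu(\mathcal I\cap\{r<\rho\})=o(\rho)\qquad\text{as }\rho\to\infty .
\end{equation}

\medskip\noindent\textbf{Step 2: transport.}
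Substitute $h\omega_n=1-ih\eta_n$ into the equation $h^2P_{\omega_n}w_n=hf_n$. This gives
\begin{equation}\label{semi}
(S+ihW)w_n=o(h)\quad\text{in }L^2_{\rm loc},
\end{equation}
where
$$S=g^{00}+g^{0j}hD_j+hD_jg^{0j}+hD_jg^{jk}hD_k,\qquad W=(b^0-2\eta g^{00})+(b^j-2\eta g^{0j})hD_j .$$
The operator $S$ is symmetric and has principal symbol $p$. The symbol of $W$ has real part $\sigma_\eta=\sigma-2\eta g^{0\alpha}\zeta_\alpha$. On $\Sigma$ we have $-2g^{0\alpha}\zeta_\alpha=-g^{00}+g^{jk}\xi_j\xi_k>0$, and so $\sigma_\eta\ge\sigma$ there.

Let $q\in C_c^\infty$ be real, and pair \eqref{semi} with $\Op(q)w_n$. In the limit $\int pq\,d\mu=0$, so $\mu$ is supported in $\Sigma$. The imaginary part of the same pairing, multiplied by $2/h$, is
$$\Big\langle\frac ih[S,\Op(q)]w_n,w_n\Big\rangle+2\real\langle\Op(q)Ww_n,w_n\rangle=o(1).$$
Hence $\int(H_pq+2\sigma_\eta q)\,d\mu=0$. Put $G_s=\exp\big(2\int_0^s\sigma_\eta\circ\Phi_{s'}\,ds'\big)$. The test function $q_s=G_s\cdot(q\circ\Phi_s)$ satisfies $\partial_sq_s=H_pq_s+2\sigma_\eta q_s$, so $\int q_s\,d\mu$ is independent of $s$. Equivalently,
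\begin{equation}\label{transport}
\mu(\Phi_s(E))=\int_EG_s\,d\mu\qquad\text{for all Borel sets $E$ and all }s\in\R .
\end{equation}

\medskip\noindent\textbf{Step 3: the measure vanishes.}
The set $\Gamma_N=\{z\in\Sigma:|x_s(z)|\le N\text{ for all }s\ge0\}$ is compact, and $\Phi_s(\Gamma_N)\subset\Gamma_N$ for $s\ge0$. Thus $\int_{\Gamma_N}G_s\,d\mu\le\mu(\Gamma_N)<\infty$. By Lemma \ref{flow}(i), $G_s\to\infty$ pointwise on $\Gamma_N$. Fatou's lemma gives $\mu(\Gamma_N)=0$.

Next let $K_N=K\cap\{r<N\}$. The sets $\Phi_k(\mathcal I)$ decrease with $k$, so the sets $\Phi_k(K_N)\subset\Phi_k(\mathcal I)\setminus\Phi_{k+1}(\mathcal I)$, $k=0,1,2,\dots$, are disjoint subsets of $\mathcal I$. By \eqref{transport} and Lemma \ref{flow}(iii), each has measure $\gtrsim\mu(K_N)$, uniformly in $k$. Since $|\dot x|\le C$ on $\Sigma$, the first $k$ of them lie in $\{r<N+Ck\}$. By \eqref{little o},
$$k\,\mu(K_N)\lesssim\mu(\mathcal I\cap\{r<N+Ck\})=o(k).$$
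Hence $\mu(K)=0$, and by \eqref{transport}, $\mu(\Phi_k(K))=0$ for every integer $k$.

By Lemma \ref{flow}(ii), the sets $\Gamma_N$, $N\in\mathbb N$, and $\Phi_k(K)$, $k\in\mathbb Z$, cover $\Sigma$. Therefore $\mu=0$, which contradicts Step 1.

\subsection{The Remaining Frequencies}\label{bounded}
Suppose now that $\omega_n\to\omega$. By \eqref{seq H2} and Rellich's compactness theorem, a subsequence of $u_n$ converges in $H^1_{\rm loc}$ to some $u$. By \eqref{normal}, $u\ne0$ and $P_\omega u=0$. The bounds \eqref{seq LE} and \eqref{seq rad} pass to the limit.

\medskip\noindent\textbf{Case I: $\imag\omega<0$.}
By \eqref{seq LE}, $u\in L^2$. So $u$ is a negative eigenfunction, which is excluded.

\medskip\noindent\textbf{Case II: $\omega\in\R\setminus\{0\}$.}
By \eqref{seq LE}, $u\in\lecal^1_\omega$. By \eqref{seq rad}, for large $j$,
$$2^{-j}\norm{(\partial_r+i\omega)u}_{L^2(\Ann_j)}^2\lesssim\kappa(2^{j+1})+4^{-j}\norm{u}_{\lecal}^2 .$$
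So \eqref{sommerfeld} holds and $\omega$ is an embedded resonance, which is excluded.

\medskip\noindent\textbf{Case III: $\omega=0$.}
We show that $u\in\dot H^1$, which contradicts the zero non-resonance condition. By \eqref{Fn}, $F_n\to F:=-[P_0,\chi]u$ in $L^2$. The function $F$ is supported in $B$, so it lies in $\dot H^{-1}$. By Hardy's inequality, the form of $Q_0$ on $\dot H^1$ differs from that of $-\Delta$ by $O(\delta(1))$. The Lax--Milgram theorem therefore gives $v\in\dot H^1$ with $Q_0v=F$, and $v\in H^2_{\rm loc}$ by elliptic regularity.

Fix $\rho\ge2R$. As $n\to\infty$, $Q_{\omega_n}(\chi_\rho v)\to F+[Q_0,\chi_\rho]v$ in $\lecal^*$. The commutator is supported in $\{\rho\le r\le2\rho\}$ and is $O(\rho^{-1}(|\nabla v|+|v|/r))$. So \eqref{stat LED} gives
$$\limsup_{n\to\infty}\big\lVert\jx^{-1}\big((1-\chi)u_n-\chi_\rho v\big)\big\rVert_{\lecal}\lesssim\norm{[Q_0,\chi_\rho]v}_{\lecal^*}\lesssim\rho^{-1/2}\norm{\nabla v}_{L^2}.$$
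Letting $\rho\to\infty$, we find that $(1-\chi)u=v$ on every ball. Hence $u=\chi u+v\in\dot H^1$.

\medskip
Every case is contradictory, and Proposition \ref{local} is proved. \qed

\section{The Resolvent and Local Energy Decay}\label{final}

\begin{Lemma}\label{resolvent}
For $\omega\in\mathcal H$, the operator $P_\omega:H^2\to L^2$ is invertible, and its inverse $R_\omega$ is holomorphic in $\omega$.
\end{Lemma}

\begin{proof}
The operator $D_jg^{jk}D_k$ is non-negative and self-adjoint with domain $H^2$, and $\omega^2\notin[0,\infty)$. Thus $D_jg^{jk}D_k-\omega^2$ is invertible. It differs from $P_\omega$ by a first-order operator whose coefficients tend to zero at infinity, and such an operator is compact from $H^2$ to $L^2$. So $P_\omega$ is Fredholm of index zero. It is injective because there are no negative eigenfunctions. The inverse is holomorphic because $P_\omega$ is polynomial in $\omega$.
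\end{proof}

\begin{prop}\label{compact source}
Let $F$ be smooth on $[0,T]\times\R^3$ and vanish for $x\notin B$. The solution of $Pw=F$ with zero initial data satisfies $\norm{w}_X\lesssim\norm{F}_{L^2L^2}$, uniformly in $T$.
\end{prop}

\begin{proof}
Extend $F$ by zero outside $[0,T]$, and extend $w$ to the solution on $\R\times\R^3$ that vanishes for $t<0$. Let $\eta_0=C_0+1$. By \eqref{energy}, the formula $w=\int_0^t\partial_tw$, and Young's convolution inequality,
\begin{equation}\label{crude}
\norm{e^{-\eta t}(w,\partial w)}_{L^2(\R\times\R^3)}\lesssim\norm{F}_{L^2L^2}\qquad\text{uniformly for }\eta\ge\eta_0 .
\end{equation}
For $\imag\omega<-\eta_0$, the transform $\hat w(\omega)=\int_0^\infty e^{-i\omega t}w(t)\,dt$ lies in $H^1$ and solves $P_\omega\hat w=\hat F$. By elliptic regularity it lies in $H^2$, so $\hat w=R_\omega\hat F$. The function
$$Z(\omega)=\big(R_\omega\hat F(\omega),\ i\omega R_\omega\hat F(\omega),\ \nabla R_\omega\hat F(\omega)\big)\big|_B$$
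is holomorphic on all of $\mathcal H$, with values in $L^2(B)^5$, and
$$\sup_{\eta>0}\int_\R\norm{Z(\lambda-i\eta)}_{L^2(B)}^2\,d\lambda\lesssim\norm{F}_{L^2L^2}^2 .$$
This follows from Plancherel's theorem, together with Proposition \ref{local} when $\eta\le\eta_0$ and with \eqref{crude} when $\eta>\eta_0$.

The Paley--Wiener theorem for Hilbert spaces \cite[Theorem 1.8.3]{ABHN11} says that a holomorphic function on $\mathcal H$ for which this supremum is finite is the transform of a function in $L^2(0,\infty)$, whose squared norm is the supremum divided by $2\pi$. For $\imag\omega<-\eta_0$, $Z$ is the transform of $(w,\partial w)|_B$. Uniqueness of the transform gives
\begin{equation}\label{local time}
\norm{(w,\partial w)}_{L^2(\R\times B)}\lesssim\norm{F}_{L^2L^2}.
\end{equation}

It follows that
$$Q((1-\chi)w)=(1-\chi)F-[P,\chi]w\qquad\text{and}\qquad P(\chi w)=\chi F+[P,\chi]w$$
vanish outside $B$ and are $O(\norm{F}_{L^2L^2})$ in $L^2L^2$. So \eqref{ext LED} bounds $\norm{(1-\chi)w}_X$, and \eqref{local time} bounds $\norm{\chi w}_{LE^1}$. Finally, apply \eqref{energy} to $\chi w$ and average over $s\in[t-1,t]$:
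\[
\norm{\partial(\chi w)(t)}_{L^2}\lesssim\norm{\partial(\chi w)}_{L^2L^2}+\norm{P(\chi w)}_{L^2L^2}\lesssim\norm{F}_{L^2L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Duhamel's formula, stationarity and Minkowski's inequality, the estimate for a source in $L^1L^2$ follows from the estimate for the homogeneous equation. It therefore suffices to prove that
$$\norm{u}_X\lesssim\mathcal D:=\norm{\partial u(0)}_{L^2}+\norm{f}_{LE^*},\qquad f=Pu .$$
By density and \eqref{energy}, we may assume that $f$ and the data are smooth and compactly supported. All the solutions below are then smooth and compactly supported in $[0,T]\times\R^3$.

Let $v$ solve $Qv=f$ with the same data as $u$. By \eqref{ext LED} and Hardy's inequality,
$$\norm{(1-\chi)v}_X+\norm{[Q,\chi]v}_{L^2L^2}\lesssim\mathcal D .$$
Let $\theta(t)$ be smooth, equal to $1$ near $t=0$, and zero for $t\ge1$. By \eqref{energy} for $t\le1$ and Hardy's inequality,
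$$\norm{\theta\chi u}_X+\norm{[P,\theta\chi]u}_{L^2L^2}\lesssim\mathcal D .$$
The remainder $w=u-(1-\chi)v-\theta\chi u$ has zero initial data, and
$$Pw=(1-\theta)\chi f+[Q,\chi]v-[P,\theta\chi]u .$$
The right side vanishes outside $B$ and is $O(\mathcal D)$ in $L^2L^2$. Proposition \ref{compact source} gives $\norm{w}_X\lesssim\mathcal D$, and \eqref{LED} follows.
\end{proof}

\end{document}
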